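\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}

\title[Cutoff on a cycle]{Cutoff and mixing times for non-reversible Markov chains on a cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider continuous-time nearest-neighbour Markov chains on a cycle, with arbitrary jump rates. Peres's criterion, that cutoff occurs exactly when the relaxation time is negligible compared with the mixing time, was previously proved for chains on paths and trees, all of which are reversible. We prove it for all chains on cycles, reversible or not, with the same bound on the cutoff window. We also determine the mixing time up to universal constants from the mean and variance of the time needed to wind once around the cycle. The proofs rest on an exact correspondence with a one-way ring of exponential traps. As an application we find the order of the mixing time of a transient random walk in a random environment on the cycle with Kesten exponent $\kappa<2$, and we show that the scaling limit of its spectrum changes from essentially real to essentially non-real at $\kappa=1/2$.
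\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview of the results}

We first describe the results for a simple example. Place $n$ traps on a circle, with depths $y_1\ge y_2\ge\dots\ge y_n$ in any spatial order. A particle stays in a trap for an exponential time whose mean is the depth, and then moves one step clockwise. How does it approach equilibrium?

Let $r=y_2+\dots+y_n$. If $y_1$ is at most of order $r$, the particle forgets its initial position only by circling until the accumulated fluctuations of its lap times are as large as one lap. This is a gradual process. If $y_1\gg r$, the equilibrium is concentrated in the deepest trap, and the particle is mixed as soon as it arrives there. From the worst starting point this takes a time with mean $r$, which is concentrated exactly when $y_2\ll r$. Convergence to equilibrium should therefore be abrupt if and only if
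\begin{equation}\label{eq:three}
y_2\ll y_2+\dots+y_n\ll y_1 .
\end{equation}

We show that every chain which moves in both directions on a cycle behaves in the same way. Each such chain has a list of effective depths $y_k$, and it has the same spectrum as the one-way ring with these depths. Condition \eqref{eq:three} is necessary and sufficient for cutoff, and it is equivalent to Peres's product condition. Two things separate this problem from the one on a path. The spectrum is complex, so that a small relaxation time has no variational meaning. Moreover, the chain has two routes to every state, which is the source of the standard counterexample to Peres's criterion.

\subsection{Cutoff and the product condition}

Let $L$ be the generator of an irreducible continuous-time chain on $n$ states, with semigroup $P_t$ and stationary law $\pi$. Writing $\|\cdot\|$ for the total variation distance between probability measures, put
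\[
d(t)=\max_x\|P_t(x,\cdot)-\pi\|,\qquad \tmix(\e)=\inf\{t\ge0:d(t)\le\e\},\qquad \tmix=\tmix(1/4).
\]
Let $0,\lambda_1,\dots,\lambda_{n-1}$ be the eigenvalues of $-L$, with multiplicity. The \emph{relaxation time} and \emph{Kemeny's constant} are
\[
\trel=\frac1{\min_j\Re\lambda_j},\qquad K=\sum_{j=1}^{n-1}\frac1{\lambda_j}.
\]
A sequence of chains has \emph{cutoff} if $\tmix(\e)-\tmix(1-\e)=o(\tmix)$ for each $\e\in(0,1/4]$. It satisfies the \emph{product condition} if $\trel=o(\tmix)$. Testing against an eigenfunction gives $d(t)\ge\frac12e^{-t/\trel}$. Together with submultiplicativity (see \cite[Chapters 4 and 12]{LPW}), this gives
\begin{equation}\label{eq:general}
\trel\log\frac1{2\e}\le\tmix(\e)\le\Big\lceil\log_2\frac1\e\Big\rceil\tmix,\qquad 0<\e\le 1/4 .
\end{equation}
In particular cutoff implies the product condition.

In 2004 Peres \cite{Peres} conjectured that the converse holds for many natural classes of chains. It is false in general, by examples of Aldous and Pak \cite[Chapter 18]{LPW}, and the problem of identifying the classes for which it is true remains a central one; see \cite[Section 1]{BHP} and \cite[Problem 1.2]{Salez}. For birth-and-death chains it was proved by Diaconis and Saloff-Coste \cite{DSC} in separation and by Ding, Lubetzky and Peres \cite{DLP} in total variation. The closest predecessor of our main result is the following extension.

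\begin{thm}[Basu, Hermon and Peres {\cite[Theorem 1]{BHP}}]\label{th:BHP}
For a lazy reversible discrete-time chain on a tree with at least three vertices, and for $0<\e\le1/4$,
\[
\tmix(\e)-\tmix(1-\e)\le35\sqrt{\e^{-1}\trel\,\tmix}.
\]
\end{thm}

Here $\trel$ is the inverse spectral gap of the transition matrix. Applying the theorem to $I+L/N$ and letting $N\to\infty$ gives the same bound in continuous time. Every irreducible chain on a tree is reversible, and the proof uses this.

Recent results that allow non-reversible chains impose structure of another kind, such as non-negative curvature \cite{Okamura} or a nilpotent group \cite{HHS}. Pedrotti and Salez \cite{PS26} bound the mixing window of an arbitrary Markov process, but in terms of a non-equilibrium refinement of the Poincar\'e constant rather than the spectrum. On the cycle, Gerencs\'er \cite{Ger} proved that discrete-time chains with uniform stationary law need at least order $n^2$ steps to mix. To our knowledge neither Peres's criterion nor the order of the mixing time was known for general rates.

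\subsection{Main results for chains on a cycle}

Let $n\ge3$ and $\Z_n=\Z/n\Z$. A \emph{chain on the cycle} is an irreducible chain $X$ with generator
\[
Lf(x)=p_x\big(f(x+1)-f(x)\big)+q_x\big(f(x-1)-f(x)\big),\qquad x\in\Z_n,
\]
where $p_x,q_x\ge0$. Put $a=\prod_xp_x$ and $b=\prod_xq_x$. The chain is reversible if and only if $a=b$. If $a=b=0$, then one edge is unused and $X$ is a birth-and-death chain.

\begin{thm}\label{th:main}
For every $\e\in(0,1/4]$ there is a constant $C_\e$ such that every chain on a cycle satisfies
\[
\tmix(\e)-\tmix(1-\e)\le C_\e\sqrt{\trel\,\tmix}.
\]
Consequently, a sequence of chains on cycles has cutoff if and only if it satisfies the product condition.
\end{thm}

\begin{rem}
The order of the window cannot be improved, even for birth-and-death chains \cite{DLP}.
\end{rem}

Let $\tilde X$ be the lift of $X$ to $\Z$, and let $\tau=\inf\{t:|\tilde X_t-\tilde X_0|=n\}$ be the \emph{winding time}. When $a+b>0$, we will see in Lemma \ref{lem:wind} that, from any starting point, $\tau$ is distributed as a sum of $n$ independent exponential variables. We denote their means by $y_1\ge\dots\ge y_n>0$ and call them the \emph{depths} of the chain. We write
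\[
m=\E\tau=\sum_ky_k,\qquad \sigma^2=\operatorname{Var}\tau=\sum_ky_k^2,\qquad r=m-y_1 .
\]

\begin{thm}\label{th:order}
With universal implied constants, every chain on a cycle satisfies
\[
\tmix\asymp\trel+K .
\]
If $a+b>0$, then also
\[
\tmix\asymp m\Big(\frac{m^2}{\sigma^2}-1\Big),
\]
and a sequence of such chains has cutoff if and only if $y_2/r\to0$ and $r/y_1\to0$.
\end{thm}

\begin{rem}
It matters that $\trel$ is defined by the eigenvalues of $L$ and not by the Poincar\'e inequality. Take $q_x\equiv0$, $p_0=n^{-2}$, and $p_x=1$ otherwise. Theorem \ref{th:order} gives cutoff with $\tmix\asymp n$. On the other hand, the test function $\sin(\pi x/n)$ shows that the spectral gap of the additive symmetrization of $L$ is $O(n^{-2})$.
\end{rem}

Aldous's counterexample lives on a cycle with a path attached. The cycle was therefore the only undecided shape, in the following sense.

\begin{cor}\label{cor:graphs}
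Let $\mathcal G$ be a finite connected simple graph with at least three vertices. The product condition implies cutoff for every sequence of irreducible nearest-neighbour chains on subdivisions of $\mathcal G$ if and only if $\mathcal G$ is a tree or a cycle.
\end{cor}

\subsection{Random walk in a random environment on the cycle}

Let $(\omega_x)_{x\in\Z}$ be i.i.d.\ with values in $(0,1)$, and let $\rho=(1-\omega_0)/\omega_0$. We make the usual assumption of Kesten, Kozlov and Spitzer \cite{KKS}.

\begin{asm}\label{asm}
$E[\log\rho]<0$, the law of $\log\rho$ is non-lattice, and for some $\kappa\in(0,2)$ we have $E[\rho^\kappa]=1$ and $E[\rho^\kappa\log\rho]<\infty$.
\end{asm}

Let $L_n$ be the generator on $\Z_n$ with $p_x=\omega_x$ and $q_x=1-\omega_x$ for $0\le x<n$. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit Poisson process on $(0,\infty)$.

\begin{thm}\label{th:rwre}
Suppose that Assumption \ref{asm} holds.
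\begin{enumerate}
\item Let $\beta_n=n^{1/\kappa}$ if $\kappa<1$, $\beta_n=n\log^3n$ if $\kappa=1$, and $\beta_n=n^{3-2/\kappa}$ if $1<\kappa<2$. Then $\tmix/\beta_n$ and $\trel/\beta_n$ are bounded away from $0$ and $\infty$ in probability.
\item If $\kappa<1$, there is a constant $c_0>0$ such that the eigenvalues of $n^{1/\kappa}L_n$ converge in distribution, as a point process on $\C$, to the solutions of
\begin{equation}\label{eq:limit}
\prod_{k\ge1}\big(1+c_0\Gamma_k^{-1/\kappa}s\big)=1 .
\end{equation}
\item Almost surely \eqref{eq:limit} has infinitely many solutions. All but finitely many are real if $\kappa<1/2$, and all but finitely many are non-real if $1/2<\kappa<1$.
\end{enumerate}
\end{thm}

\begin{rem}
By (1) there is no cutoff. This contrasts with the segment, where Gantert and Kochler \cite{GK} proved cutoff for $\kappa>1$. The threshold $1/2$ in (3), and the factor $\cot(\pi\kappa)$ behind it, were predicted by Hurowitz and Cohen \cite{HC} through a non-rigorous electrostatic argument for a closely related model. Our statement concerns only eigenvalues of order $n^{-1/\kappa}$, and it leaves the case $\kappa=1/2$ open.
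\end{rem}

The proofs are arranged as follows. In Section \ref{sec:wind} we introduce the depths and deduce an upper bound on $\tmix$ by a renewal coupling. In Section \ref{sec:rel} we bound $\trel$ from below. The point is that the characteristic polynomial of $L$ differs by a constant from a polynomial with only real roots. These two sections show that $\tmix\asymp\trel$ unless one depth dominates. That case is treated in Section \ref{sec:trap}, where we find a state that plays the role of the median in \cite{DLP}, and then remove the winding excursions from it to obtain a reversible chain. The results for general chains are assembled in Section \ref{sec:proofs}, and Theorem \ref{th:rwre} is proved in Section \ref{sec:rwre} and Appendix \ref{app}.

\subsection{Notation and conventions}\label{sec:conv}

The letters $c,C$ denote positive universal constants, which may change from line to line. Dependence on a parameter is shown by a subscript. We write $\P_x$ for the law of the chain started at $x$, $T_z$ for the hitting time of $z$, and $L_S$ for the principal submatrix of $L$ indexed by $S$.

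\emph{In Sections \ref{sec:wind}--\ref{sec:trap} all rates are strictly positive.} This costs nothing. For an irreducible chain $d(t)$ is strictly decreasing in $t$ and jointly continuous in $(L,t)$, so $\tmix(\e)$ is a continuous function of the rates. The same is true of $\trel$ and $K$ and, when $a+b>0$, of the depths and the law of $\tau$. Our bounds therefore extend to vanishing rates by approximation.

\section{The winding time}\label{sec:wind}

\subsection{The equivalent ring of traps}

Let $H$ be the Hermitian matrix defined by
\[
\langle f,Hf\rangle=\sum_{x\in\Z_n}\big|\sqrt{p_x}\,f(x)-e_x\sqrt{q_{x+1}}\,f(x+1)\big|^2,
\]
where $e_{n-1}=i$ and $e_x=1$ otherwise. Let $\theta_1\le\dots\le\theta_n$ be its eigenvalues.

\begin{lem}\label{lem:wind}
We have $\theta_1>0$. With $y_k=1/\theta_k$ and $F(s)=\prod_{k=1}^n(1+sy_k)$,
\begin{equation}\label{eq:char}
\det(s-L)=(a+b)\big(F(s)-1\big),
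\end{equation}
and $\E_x[e^{-s\tau}]=1/F(s)$ for all $x$ and all $s\ge0$.
\end{lem}

\begin{rem}
This is Floquet theory for periodic Jacobi matrices, and we include the proof for completeness. Identities of the type \eqref{eq:char} are standard for non-Hermitian rings \cite{GKh,HC}. Symmetries of cycle completion times are studied in \cite{JJQ}.
\end{rem}

\begin{proof}
For $z\ne0$, obtain $L^z$ from $L$ by multiplying the entry $(n-1,0)$ by $z$ and the entry $(0,n-1)$ by $1/z$. The permutations that contribute to $\det(s-L^z)$ are the products of disjoint transpositions of neighbours and the two rotations. The former give a polynomial $\Delta(s)$ that does not depend on $z$. Hence
\begin{equation}\label{eq:floquet}
\det(s-L^z)=\Delta(s)-az-b/z .
\end{equation}
In $\det(s+H)$ the transpositions give the same polynomial and the two rotations cancel, so $\Delta(s)=\det(s+H)$. Taking $z=1$ and $s=0$ gives $\Delta(0)=a+b>0$. As $H$ is positive semidefinite, it follows that $\theta_1>0$ and $\Delta=(a+b)F$. This proves \eqref{eq:char}.

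Fix $s>0$. Since $\Delta(s)>a+b\ge2\sqrt{ab}$, the equation $az+b/z=\Delta(s)$ has two distinct positive roots. For each root, \eqref{eq:floquet} provides a nonzero function $u$ on $\Z$ with $u(x+n)=zu(x)$ which is an eigenfunction of the lifted generator with eigenvalue $s$. Thus $e^{-st}u(\tilde X_t)$ is a local martingale. If $u(x)=0$ for some $x$, then $u$ vanishes on $x+n\Z$, and optional stopping gives $u\equiv0$. So $u$ has no zeros. Stopping at $\tau$ now gives
\[
1=\alpha_+z+\alpha_-/z,\qquad\text{where }\alpha_\pm=\E_x\big[e^{-s\tau};\tilde X_\tau=x\pm n\big].
\]
The two roots give two independent linear equations, whose solution is $\alpha_+=a/\Delta(s)$ and $\alpha_-=b/\Delta(s)$. Therefore $\alpha_++\alpha_-=1/F(s)$.
\end{proof}

By \eqref{eq:char},
\begin{equation}\label{eq:factor}
F(s)-1=ms\prod_{j=1}^{n-1}(1+s/\lambda_j).
\end{equation}
Comparing the coefficients of $s^2$ gives $2mK=m^2-\sigma^2$. On the one hand $m^2-\sigma^2=\sum_ky_k(m-y_k)\ge mr$. On the other hand $m^2-\sigma^2\le m^2-y_1^2\le2mr$. Hence
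\begin{equation}\label{eq:K}
K=\frac{m^2-\sigma^2}{2m},\qquad \frac r2\le K\le r .
\end{equation}

\subsection{A renewal coupling}

Let $\tau_k$ be a sum of $k\ge2$ independent copies of $\tau$. Its density $f_k$ is a convolution of exponential densities, so it is log-concave and hence unimodal. Since $\prod_j(1+t^2y_j^2)\ge1+t^2\sigma^2$, Fourier inversion gives
\begin{equation}\label{eq:density}
\sup f_k\le\frac1{2\pi}\int_{-\infty}^\infty\frac{dt}{1+kt^2\sigma^2/2}=\frac1{\sigma\sqrt{2k}}.
\end{equation}

\begin{prop}\label{pr:upper}
$\tmix\le Cm^3/\sigma^2$.
\end{prop}

\begin{proof}
Start at $x$, wait until $T_0$, and then wait for $k$ successive windings. Call the resulting stopping time $R_x$. Then $X_{R_x}=0$, and $R_x$ is the sum of $T_0$ and an independent copy of $\tau_k$. Every state is visited by time $\tau$, so $\E_xT_0\le m$.

Shifting a unimodal density $f$ by $s$ changes it by at most $|s|\sup f$ in total variation. By \eqref{eq:density}, the laws of $R_x$ and $R_{x'}$ are therefore at distance at most $2m/(\sigma\sqrt{2k})$. For $S\subset\Z_n$ we have
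\[
P_t(x,S)=\E_x\big[\mathbf 1_{\{R_x\le t\}}P_{t-R_x}(0,S)\big]+\P_x(R_x>t,\ X_t\in S).
\]
It follows that
\[
d(t)\le\max_{x,x'}\|P_t(x,\cdot)-P_t(x',\cdot)\|\le\frac{2m}{\sigma\sqrt{2k}}+\frac{(k+1)m}{t}.
\]
Choose $k=\lceil128m^2/\sigma^2\rceil$ and $t=8(k+1)m$.
\end{proof}

\section{Lower bounds on the relaxation time}\label{sec:rel}

The goal of this section is the following.

\begin{prop}\label{pr:rel}
\begin{enumerate}
\item $\trel\ge cy_2$.
\item For every $A<\infty$, if $y_1\le Ar$ then $\trel\ge c_Am^3/\sigma^2$.
\end{enumerate}
\end{prop}

Put $x=1/(2\trel)$ and $u=Kx$. By \eqref{eq:factor}, the function
\[
g(t)=1-F(-t)=mt\prod_j(1-t/\lambda_j)
\]
is positive on $(0,x]$. The next lemma says that $g$ decays exponentially on this interval, but that it cannot become very small because $F$ has only real roots.

\begin{lem}\label{lem:g}
The function $e^{Kt/2}g(t)/t$ is non-increasing on $(0,x]$. If $x\ge\theta_1$ and $u\ge1$, then $g(x)\ge1/(70u^2)$.
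\end{lem}

\begin{proof}
We have $(\log g)'(t)=1/t-\eta(t)$, where $\eta(t)=\sum_j(\lambda_j-t)^{-1}$. For $0<t\le x$,
\[
\tfrac12\Re\lambda_j\le\Re(\lambda_j-t)\le\Re\lambda_j,\qquad \tfrac12|\lambda_j|\le|\lambda_j-t|\le|\lambda_j| .
\]
Since $\eta(t)$ is real and $K=\sum_j\Re\lambda_j/|\lambda_j|^2$, this yields
\[
\frac K2\le\eta(t)\le4K,\qquad|\eta'(t)|\le4\sum_j|\lambda_j|^{-2}\le4K\trel=\frac{2K}x .
\]
The first assertion follows.

If $u\ge1$, then at the point $x$ we get $|(\log g)'|\le4K$ and $|(\log g)''|\le3K^2$. Hence $|g'|\le4Kg$ and $|g''|\le19K^2g$ there. We may assume that $g(x)\le1/2$. Differentiating $\log|1-g(t)|=\sum_k\log|1-t/\theta_k|$ twice at $t=x$ gives
\[
\frac1{x^2}\le\sum_k\frac1{(x-\theta_k)^2}=\frac{g''}{1-g}+\frac{(g')^2}{(1-g)^2}\le70K^2g(x),
\]
where the first inequality uses $x\ge\theta_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:rel}]
(1) If $x<2\theta_2$, then $\trel>y_2/4$. Suppose that $x\ge2\theta_2$. By \eqref{eq:K} we have $y_2\le2K$, so $u\ge1$. Since $g(\theta_2)=1$, Lemma \ref{lem:g} gives
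\[
\frac1{70u^2}\le g(x)\le xy_2e^{-K(x-\theta_2)/2}\le2ue^{-u/4}.
\]
Thus $u\le C$, and $\trel=K/(2u)\ge cy_2$.

(2) Let $\delta=\sigma/m$, and suppose first that $\delta\le1/16$. On the disc $D=\{s:|ms-2\pi i|\le50\delta^2\}$ we have $|s|\le7/m$, and so $|s|y_k\le7\delta<1/2$. The function $\psi(s)=\sum_k\log(1+sy_k)$ is therefore analytic near $D$, and
\[
|\psi(s)-ms|\le|s|^2\sigma^2\le49\delta^2\qquad\text{on }D.
\]
By Rouch\'e's theorem $\psi(s)=2\pi i$ for some $s\in D$. By \eqref{eq:char} this $s$ is a nonzero eigenvalue of $L$, and $|\Re s|\le50\delta^2/m$. Hence $\trel\ge m^3/(50\sigma^2)$.

If $\delta>1/16$, it suffices to prove $\trel\ge c_Am$. In this case $y_1\ge\sigma^2/m\ge m/256$, and $m\le(A+1)r\le2(A+1)K$. If $x<\theta_1$ or $u<1$, then $\trel\ge\frac12\min(y_1,K)\ge c_Am$. Otherwise we use Lemma \ref{lem:g} together with $g(t)/t\to m$ as $t\to0$ to get
\[
\frac1{70u^2}\le g(x)\le mxe^{-u/2}\le2(A+1)ue^{-u/2}.
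\]
Thus $u\le C_A$, and $\trel=K/(2u)\ge c_Am$.
\end{proof}

\section{Chains with a dominant trap}\label{sec:trap}

In this section we prove the following estimate.

\begin{prop}\label{pr:trap}
Let $0<\e\le1/20$, and suppose that $y_1\ge70\e^{-3}r$. Then $cr\le\tmix\le Cr$, and
\[
\tmix(5\e)-\tmix(1-5\e)\le C\e^{-2}\sqrt{y_2r}.
\]
\end{prop}

The three lemmas that lead to it hold without any assumption on the depths.

\subsection{Choosing a central state}

For a proper subset $S\subset\Z_n$, let $\Lambda(S)$ be the least eigenvalue of $-L_S$, with $\Lambda(\emptyset)=\infty$. For real $f$ put
\[
\cE(f)=\sum_x\big(\sqrt{p_x}\,f(x)-\sqrt{q_{x+1}}\,f(x+1)\big)^2 .
\]
Since $S$ is a union of arcs, $-L_S$, $H_S$ and the matrix of $\cE$ restricted to $S$ are conjugate by diagonal matrices. Thus $\Lambda(S)$ is the minimum of $\cE(f)/\|f\|_2^2$ over $f$ supported in $S$. The form $\cE$ is non-negative and its off-diagonal coefficients are non-positive. Consequently
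\begin{equation}\label{eq:lattice}
\cE(|f|)\le\cE(f),\qquad\cE(f^\pm)\le\cE(f),\qquad\cE(f\wedge f')\le\cE(f)+\cE(f').
\end{equation}
(For the last inequality write $2(f\wedge f')=f+f'-|f-f'|$ and use the first.)

\begin{lem}\label{lem:centre}
There is a state $o$ with $\Lambda(\Z_n\setminus\{o\})\ge\theta_2/32$.
\end{lem}

\begin{proof}
We first show that disjoint proper subsets $S,S'$ satisfy
\begin{equation}\label{eq:two}
\max\big(\Lambda(S),\Lambda(S')\big)\ge\theta_2/2 .
\end{equation}
We may assume that both are nonempty. Extend the ground states of $H_S$ and $H_{S'}$ by zero. They are orthogonal, and since $H\ge0$, the Rayleigh quotient of $H$ on their span is at most $2\max(\Lambda(S),\Lambda(S'))$. The min-max principle gives \eqref{eq:two}.

If $\Lambda(\{1,\dots,n-1\})\ge\theta_2/2$, take $o=0$. Otherwise let $z$ be minimal with $\Lambda(\{1,\dots,z\})<\theta_2/2$. The arc $\{1,\dots,z-1\}$ has $\Lambda\ge\theta_2/2$ by minimality, and the arc $\{z+1,\dots,n-1\}$ has $\Lambda\ge\theta_2/2$ by \eqref{eq:two}. These arcs are not adjacent, so
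\begin{equation}\label{eq:twopoints}
\Lambda(\Z_n\setminus\{0,z\})\ge\theta_2/2 .
\end{equation}

Let $\lambda$ be the larger of $\Lambda(\Z_n\setminus\{0\})$ and $\Lambda(\Z_n\setminus\{z\})$. We will show that $\lambda\ge\theta_2/32$, and we may assume that $\lambda\le\theta_2/16$. Choose unit vectors $f,f'\ge0$ with $f(0)=f'(z)=0$ and $\cE(f),\cE(f')\le\lambda$. The function $f\wedge f'$ vanishes at $0$ and $z$. By \eqref{eq:lattice} and \eqref{eq:twopoints}, $\|f\wedge f'\|_2^2\le4\lambda/\theta_2\le1/4$. Hence $(f-f')^+$ and $(f-f')^-$ both have norm at least $1/2$. They have disjoint supports, and each has energy at most $4\lambda$. Now \eqref{eq:two} gives $16\lambda\ge\theta_2/2$.
\end{proof}

Rotate the labels so that $o=0$. Let $\mu_1\le\dots\le\mu_{n-1}$ be the eigenvalues of $-L_{\Z_n\setminus\{0\}}$, and put
\[
M=\sum_k\mu_k^{-1},\qquad v=\sum_k\mu_k^{-2}.
\]
Cauchy's interlacing theorem, applied to $H$, gives $\theta_k\le\mu_k\le\theta_{k+1}$. Combining this with Lemma \ref{lem:centre}, we obtain
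\begin{equation}\label{eq:Mv}
\mu_1^{-1}\le32y_2,\qquad r\le M\le33r,\qquad v\le M/\mu_1\le Cy_2r .
\end{equation}

\subsection{The time to reach the central state}

Cut the cycle at $0$. The hitting time $T=T_0$ becomes the time at which a birth-and-death chain on $\{0,\dots,n\}$ reaches $\{0,n\}$. Let $h(x)$ be the probability that the chain started at $x$ exits at $n$. Let $G=(-L_{\Z_n\setminus\{0\}})^{-1}$ be the Green function, so that $\tr G=M$ and $\tr G^2=v$.

Conditioned to exit at $n$, the chain is a Doob transform. It is a birth-and-death chain on $\{1,\dots,n\}$, and the negative of its generator killed at $n$ has the same eigenvalues $\mu_k$. By the theorem of Karlin and McGregor \cite{KM}, its passage time from $1$ to $n$ is a sum of independent exponential variables with rates $\mu_k$. The passage time from $x$ to $n$ is an independent summand of this one. The same reasoning applies to exit at $0$. We record the conclusion.
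\begin{equation}\label{eq:cond}
\parbox{0.82\textwidth}{Given the exit side, $T$ has mean at most $M$ and variance at most $v$. The mean equals $M$ for exit at $n$ starting from $1$, and for exit at $0$ starting from $n-1$.}
\end{equation}

The two exit sides may lead to very different values of $T$. The next lemma shows that this does no harm, because the side is decided early.

\begin{lem}\label{lem:hit}
We have $\max_x\E_xT\ge M/4$. Moreover, for $0<\e\le1/20$ and $w=\e^{-2}\sqrt v$, there is a number $t_*\in[0,M]$ such that
\[
\max_x\P_x(T>t_*+2w)\le3\e,\qquad\min_x\P_x(T\le t_*-w)\le2\e .
\]
\end{lem}

\begin{proof}
The function $h$ is increasing, and $G(x,z)=\P_x(T_z<T)G(z,z)$. One of the sets $\{h\le1/2\}$ and $\{h>1/2\}$ carries at least half of $\tr G$. Suppose it is the first; the other case is symmetric. From its largest element $x$, each of its interior points is visited before $T$ with probability at least $1-h(x)\ge1/2$. Hence $\E_xT=\sum_zG(x,z)\ge M/4$.

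Let $B=\{x:h(x)\le\e\text{ or }h(x)\ge1-\e\}$, a set which contains $0$ and $n$. For $x\in B$, let $t(x)$ be the mean of $T$ given exit at the more likely side. By \eqref{eq:cond} and Chebyshev's inequality,
\begin{equation}\label{eq:conc}
\P_x\big(|T-t(x)|\ge w\big)\le2\e,\qquad x\in B .
\end{equation}
Put $t_*=\max_{x\in B}t(x)$. Starting from a maximizer gives the bound on the minimum.

If $z<z'$ are not in $B$, then $\P_z(T_{z'}<T)\ge h(z)>\e$ and $\P_{z'}(T_z<T)\ge1-h(z')>\e$. Therefore
\[
\e^2\Big(\sum_{z\notin B}G(z,z)\Big)^2\le\sum_{z,z'\notin B}G(z,z')G(z',z)\le v .
\]
From any starting point, the mean time to reach $B$ is thus at most $\sqrt v/\e=\e w$. So $B$ is reached by time $w$ with probability at least $1-\e$. The strong Markov property and \eqref{eq:conc} complete the proof.
\end{proof}

\subsection{Removing the winding excursions}

\begin{lem}\label{lem:from0}
For every $t>0$,
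\[
\P_\pi(T>t)\le e^{-\mu_1t}+\frac M{y_1},\qquad
\|P_t(0,\cdot)-\pi\|\le\frac1{\sqrt{8\mu_1t}}+\frac{2t+5M}{y_1}.
\]
\end{lem}

\begin{proof}
Start $X$ at $0$. Call an excursion from $0$ \emph{winding} if it returns through the side opposite to the one through which it left. Delete the winding excursions, keep the time spent at $0$, and lift each remaining excursion to $\Z$ so that it begins and ends at $0$.

The result is an irreducible birth-and-death chain $Z$ on $\{-(n-1),\dots,n-1\}$. From $0$ it jumps to $1$ at rate $p_0(1-h(1))$ and to $-1$ at rate $q_0h(n-1)$. On the positive side it moves as the chain conditioned to exit at $0$. On the negative side it moves as the chain conditioned to exit at $n$, shifted by $-n$. Let $Q_t$ be its semigroup and $\nu$ its reversible probability measure.

When $Z$ is killed at $0$, the negative of its generator is self-adjoint in $L^2(\nu)$ and has the eigenvalues $\mu_k$, each twice. Writing $T^Z$ for the hitting time of $0$ by $Z$, we conclude that
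\begin{equation}\label{eq:Ztail}
\P_\nu(T^Z>t)\le e^{-\mu_1t}.
\end{equation}
By \cite[Lemma 2.11]{AF}, $\int_0^\infty(Q_s(0,0)/\nu(0)-1)\,ds=\E_\nu T^Z$, and this is at most $1/\mu_1$. By reversibility the integrand is non-negative and decreasing. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:Zmix}
4\|Q_t(0,\cdot)-\nu\|^2\le\frac{Q_{2t}(0,0)}{\nu(0)}-1\le\frac1{2\mu_1t}.
\end{equation}

We now restore the winding excursions. Their endpoints form a renewal process with increments distributed as $\tau$. By \eqref{eq:cond}, each of them has mean duration $M$. The long-run fraction of time that $X$ spends in them is therefore $M/m\le M/y_1$. During the remaining time $X$ follows $Z$ modulo $n$.

Compute long-run time averages in two ways. For the occupation measure this gives $\|\pi-\bar\nu\|\le M/y_1$, where $\bar\nu$ is the image of $\nu$ modulo $n$. For the fraction of times at which the next visit to $0$ is more than $t$ away, it gives $\P_\pi(T>t)\le M/y_1+\P_\nu(T^Z>t)$. With \eqref{eq:Ztail}, this is the first assertion.

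Finally, let $\zeta$ be the starting time of the first winding excursion, so that $X_t=Z_t$ modulo $n$ on $\{\zeta>t\}$. Given $\zeta$, the duration $\tau-\zeta$ has mean $M$, and so it is at most $2M$ with probability at least $1/2$. By Lemma \ref{lem:wind} the density of $\tau$ is at most $1/y_1$. Hence
\[
\P_0(\zeta\le t)\le2\P_0(\tau\le t+2M)\le\frac{2t+4M}{y_1}.
\]
Adding this to the bound from \eqref{eq:Zmix} and to $\|\pi-\bar\nu\|$ proves the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:trap}]
Let $w$ and $t_*$ be as in Lemma \ref{lem:hit}. We have $\mu_1w\ge\e^{-2}$ and $w\le\e^{-2}M$. By \eqref{eq:Mv} and the hypothesis, $(2w+5M)/y_1\le\e$. Lemma \ref{lem:from0} therefore gives
\[
\P_\pi(T>w)\le2\e,\qquad\|P_t(0,\cdot)-\pi\|\le2\e\quad\text{for all }t\ge w,
\]
where we used that the distance to $\pi$ is non-increasing in $t$. By the strong Markov property at $T$ and Lemma \ref{lem:hit},
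\begin{equation}\label{eq:dup}
d(t_*+3w)\le5\e .
\end{equation}
In the other direction, consider the event that $0$ is visited during $[t,t+s]$. Comparing its probabilities under $\P_x$ and $\P_\pi$ shows that
\begin{equation}\label{eq:dlow}
\P_x(T\le t+s)\ge\P_\pi(T\le s)-d(t)\qquad\text{for all }x\text{ and all }s,t\ge0 .
\end{equation}
If $t_*\ge2w$, this gives $d(t_*-2w)\ge1-4\e$. So in every case $\tmix(1-5\e)\ge t_*-2w$. Together with \eqref{eq:dup}, we obtain $\tmix(5\e)-\tmix(1-5\e)\le5w$, and $w\le C\e^{-2}\sqrt{y_2r}$ by \eqref{eq:Mv}.

The hypothesis also holds with $\e=1/20$. For this value, \eqref{eq:dup} gives $\tmix\le CM\le Cr$. For the lower bound take $s=2/\mu_1$. Lemma \ref{lem:from0} gives $\P_\pi(T>s)\le e^{-2}+1/20<1/4$. By \eqref{eq:dlow}, $\P_x(T\le\tmix+s)\ge1/2$ for all $x$, and hence $\max_x\E_xT\le2(\tmix+s)$. Lemma \ref{lem:hit} and \eqref{eq:Mv} now give
\[
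r\le M\le8\tmix+Cy_2 .
\]
The right side is at most $C\tmix$ by Proposition \ref{pr:rel}(1) and \eqref{eq:general}.
\end{proof}

\section{Proofs of the main results for general rates}\label{sec:proofs}

Propositions \ref{pr:upper} and \ref{pr:rel}(2), with \eqref{eq:general}, show that
\begin{equation}\label{eq:nodom}
y_1\le Ar\quad\Longrightarrow\quad c_A\frac{m^3}{\sigma^2}\le\trel\le C\tmix\le C\frac{m^3}{\sigma^2}.
\end{equation}
As explained in Section \ref{sec:conv}, it is enough to prove the inequalities below for positive rates.

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $A=70(\e/5)^{-3}$. If $y_1\le Ar$, then \eqref{eq:nodom} gives $\tmix\le C_\e\trel$. Hence by \eqref{eq:general},
\[
\tmix(\e)\le C_\e\tmix\le C_\e\sqrt{\trel\,\tmix}.
\]
If $y_1>Ar$, apply Proposition \ref{pr:trap} with $\e/5$. The window is at most $C_\e\sqrt{y_2r}$. Here $r\le C\tmix$ by the same proposition, and $y_2\le C\trel$ by Proposition \ref{pr:rel}(1).
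\end{proof}

\begin{proof}[Proof of Theorem \ref{th:order}]
By \eqref{eq:K}, $m(m^2/\sigma^2-1)=2m^2K/\sigma^2$ and $K\asymp r$. Let $A=70\cdot20^3$. If $y_1\le Ar$, then $K\asymp m\le m^3/\sigma^2$, and both estimates follow from \eqref{eq:nodom}. If $y_1>Ar$, then $\sigma\asymp m$, and Proposition \ref{pr:trap} gives $\tmix\asymp K$. Both estimates follow, since $\trel\le C\tmix$.

If $y_2/r\to0$ and $r/y_1\to0$, Proposition \ref{pr:trap} gives cutoff. Conversely, cutoff implies the product condition. Then \eqref{eq:nodom} forces $r/y_1\to0$. Consequently $\tmix\asymp r$, and $y_2\le C\trel=o(r)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:graphs}]
Trees are covered by Theorem \ref{th:BHP} and cycles by Theorem \ref{th:main}. For the other graphs we use a one-way version of Aldous's example.

Such a graph contains a cycle and a further edge incident to a vertex $z$ of that cycle. For large $N$ it thus has a subdivision containing a cycle of length $2N$ through $z$, together with a path of length $N$ that meets this cycle only at its endpoint $z$. Let $o$ be the vertex opposite to $z$. Move along the path towards $z$ at rate $1$. Move from $z$ towards $o$ at rate $1$ along one arc and at rate $2$ along the other. Direct all remaining vertices towards this subgraph along a spanning forest, at a rate equal to the total number of vertices.

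This chain is absorbed at $o$. Its generator is triangular, and $\trel=1$. From the far end of the path, $T_o/N$ converges in law to a variable equal to $3/2$ with probability $2/3$ and to $2$ with probability $1/3$. This start is asymptotically the worst one, so $d(1.6N)$ and $d(1.9N)$ both tend to $1/3$. Now add a sufficiently small rate to both directions of every edge. Since $0$ is a simple eigenvalue, this changes $\trel$ and these two distances by $o(1)$. The resulting irreducible chains satisfy the product condition and have no cutoff.
\end{proof}

\section{Application to random environments}\label{sec:rwre}

Let $\mathcal T_n$ be the hitting time of $n$ by the discrete-time walk on $\Z$ in the environment $\omega$, started at $0$. The \emph{quenched} law is the law given $\omega$, and the \emph{averaged} law includes the randomness of $\omega$. Under Assumption \ref{asm} the walk is transient to the right, and the following results are known.

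\begin{itemize}
\item (Kesten, Kozlov and Spitzer \cite{KKS}.) Under the averaged law, $\mathcal T_n/n^{1/\kappa}$ is tight if $\kappa<1$. If $\kappa\ge 1$, then $\mathcal T_n/\alpha_n$ converges in probability to a positive constant, where $\alpha_n=n\log n$ for $\kappa=1$ and $\alpha_n=n$ for $\kappa>1$.
\item (Peterson and Samorodnitsky \cite[Theorems 1.3 and 1.6]{PSam}.) Let $Y_k=c_0\Gamma_k^{-1/\kappa}$ for a suitable $c_0>0$, and let $\xi_k$ be independent standard exponential variables. The quenched law of $(\mathcal T_n-E_\omega\mathcal T_n)/n^{1/\kappa}$ converges in distribution, as a random probability measure, to the law of $\sum_kY_k(\xi_k-1)$ given $(Y_k)$. If $\kappa<1$, the same holds for $\mathcal T_n/n^{1/\kappa}$ and $\sum_kY_k\xi_k$.
\end{itemize}

\begin{lem}\label{lem:couple}
Let $\ell=\lfloor n^{1/4}\rfloor$. The chain with generator $L_n$ can be coupled with the walk on $\Z$ so that $(\tau-\mathcal T_{n-\ell})/n^{1/\kappa}\to0$ in averaged probability.
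\end{lem}

\begin{proof}
Build the cycle from $\omega_{-\ell},\dots,\omega_{n-\ell-1}$, which does not change its law. Let the jump chain of $\tilde X$ agree with the walk on $\Z$ until it leaves $[-\ell,n-\ell-1]$. By transience the exit is at $n-\ell$ with probability tending to one.

The periodic environment is i.i.d.\ on $[n-2\ell,n-1]$. So with probability tending to one, the jump chain then reaches $n$ before leaving this interval on the left, and the number of extra steps is bounded in probability as $\mathcal T_\ell$ is. By the first result above, this number is $o(n^{1/\kappa})$ in probability.

Finally, all holding times are standard exponential variables. If $J$ is the total number of steps, then $\tau-J$ is of order $\sqrt J$ in probability. This is $o(n^{1/\kappa})$ because $\kappa<2$.
\end{proof}

By Lemma \ref{lem:couple}, the limit theorems above hold with $\tau$ in place of $\mathcal T_n$, with some environment-dependent centring in the centred case.

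\begin{proof}[Proof of Theorem \ref{th:rwre}(1) and (2)]
Suppose first that $\kappa<1$. By Skorokhod's representation theorem we may assume that the quenched laws of $\tau/n^{1/\kappa}$ converge almost surely. Write $F_n$ for the polynomial $F$ of $L_n$. Lemma \ref{lem:wind} gives
\[
F_n(s/n^{1/\kappa})\longrightarrow F_\infty(s):=\prod_k(1+sY_k),\qquad s\ge0 .
\]
Since $|F_n(s)|\le F_n(|s|)$, Vitali's theorem makes this convergence locally uniform on $\C$. Part (2) now follows from \eqref{eq:char} and Hurwitz's theorem. Convergence of the first two derivatives at $0$ shows that $m$, $\sigma$ and $K$, divided by $n^{1/\kappa}$, have positive finite limits. In particular $y_1/r\le m/K$ is tight, and (1) follows from \eqref{eq:nodom}.

Suppose now that $1\le\kappa<2$, and let $I$ be the interquartile range of the quenched law of $\tau$. Chebyshev's inequality gives $I\le4\sigma$. The variable $\tau_2$ lies in some interval of length $2I$ with probability at least $1/4$, so \eqref{eq:density} gives $I\ge\sigma/4$. The limiting quenched law is almost surely atomless. Hence $I/n^{1/\kappa}$, and with it $\sigma/n^{1/\kappa}$, is bounded away from $0$ and $\infty$ in probability.

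The quenched median of $\tau$, divided by $\alpha_n$, converges in probability to a positive constant. The mean differs from the median by at most $\sigma$, and $n^{1/\kappa}=o(\alpha_n)$. So $m/\alpha_n$ has the same limit. As $y_1\le\sigma$, we have $y_1\le r$ with probability tending to one. By \eqref{eq:nodom}, both $\trel$ and $\tmix$ are then of order $\alpha_n^3/n^{2/\kappa}=\beta_n$.
\end{proof}

\appendix

\section{Real and non-real points of the limiting spectrum}\label{app}

Here we prove Theorem \ref{th:rwre}(3). By scaling we may take $c_0=1$. Almost surely, for all large $k$,
\begin{equation}\label{eq:poisson}
|\Gamma_k-k|\le k^{2/3},\qquad\Gamma_{k+1}-\Gamma_k\ge k^{-2}.
\end{equation}
We fix such a realization. The entire function $F_\infty-1$ has order less than one and is not a polynomial. By Hadamard's theorem it has infinitely many zeros.

Put $\varphi(t)=\log|1-t^{-1/\kappa}|$ and
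\[
\Phi(u)=\log|F_\infty(-u^{1/\kappa})|=\sum_j\varphi(\Gamma_j/u).
\]
The function $\varphi$ is integrable on $(0,\infty)$, and $\int_0^\infty\varphi(t)\,dt=\pi\cot(\pi\kappa)$. This is the real part, as $z$ tends to $-1$, of the classical identity $\int_0^\infty\log(1+zt^{-1/\kappa})\,dt=\pi z^\kappa/\sin(\pi\kappa)$. The next lemma is an instance of the theory of entire functions with regularly distributed zeros \cite{Levin}.

\begin{lem}\label{lem:cot}
We have $\limsup_{u\to\infty}\Phi(u)/u\le\pi\cot(\pi\kappa)$. Along the midpoints $u_k=(\Gamma_k+\Gamma_{k+1})/2$ we have $\Phi(u_k)/u_k\to\pi\cot(\pi\kappa)$.
\end{lem}

\begin{proof}
Take $\delta>0$ so small that $\varphi<0$ on $[1-\delta,1+\delta]$. The measures $u^{-1}\sum_j\delta_{\Gamma_j/u}$ converge vaguely to Lebesgue measure. The ratio $\Gamma_j/j$ is bounded above and below, and $|\varphi|$ is monotone and integrable near $0$ and near $\infty$. Therefore
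\[
\frac1u\sum_{j:\,|\Gamma_j/u-1|>\delta}\varphi(\Gamma_j/u)\longrightarrow\int_{|t-1|>\delta}\varphi(t)\,dt .
\]
The omitted terms are negative, so the first assertion follows on letting $\delta\to0$.

For the second, we bound the omitted terms at $u=u_k$, for large $k$. They satisfy $|j-k|\le3\delta k$, and each has absolute value at most $C_\kappa+\log(u_k/|\Gamma_j-u_k|)$. By \eqref{eq:poisson}, those with $|j-k|\le k^{3/4}$ contribute $O(k^{3/4}\log k)$ in total. The others satisfy $|\Gamma_j-u_k|\ge|j-k|/2$, and so they contribute at most $C_\kappa k\delta\log(1/\delta)$. Divide by $u_k$, and let $k\to\infty$ and then $\delta\to0$.
\end{proof}

If $1/2<\kappa<1$, then $\cot(\pi\kappa)<0$, and Lemma \ref{lem:cot} gives $|F_\infty(-x)|<1$ for all large $x$. Also $F_\infty>1$ on $(0,\infty)$. The real solutions of \eqref{eq:limit} thus lie in a bounded interval, and there are finitely many of them.

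If $\kappa<1/2$, put $x_k=u_k^{1/\kappa}$. For large $k$, Lemma \ref{lem:cot} gives
\[
|F_\infty(s)|\ge|F_\infty(-x_k)|>1\qquad\text{whenever }|s|=x_k .
\]
The function $F_\infty$ has exactly $k$ zeros in $\{|s|<x_k\}$. By Rouch\'e's theorem, so does $F_\infty-1$. For large $k$, the annulus $\{x_k<|s|<x_{k+1}\}$ therefore contains exactly one solution of \eqref{eq:limit}. Since the solutions are symmetric under complex conjugation, this solution is real. \qed

\end{document}
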